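\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{base}{}[section]
\newenvironment{lemm}{\begin{base}{\bf Lemma.}}{\end{base}}
\newenvironment{theo}{\begin{base}{\bf Theorem.}}{\end{base}}
\newenvironment{prop}{\begin{base}{\bf Proposition.}}{\end{base}}
\newenvironment{defi}{\begin{base}{\bf Definition.}}{\end{base}}
\newenvironment{examples}{\begin{base}{\bf Examples.}\rm}{\end{base}}
\newenvironment{question}{\begin{base}{\bf Question.}\rm}{\end{base}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}
\title{Quasi-lines as sections of Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold fibred over $\PP^1$, with a quasi-line as a section. For $\dim X\le 4$, Bonavero and H\"oring proved that the general fibre contains a quasi-line, and that $X$ is not minimal if only one quasi-line joins two general points. We prove both statements in dimension five, and in every dimension under a numerical condition on the fibre. We then show that neither holds in general: the first fails in every dimension $n\ge 8$, the second in every dimension $n\ge 10$.
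\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. A smooth rational curve $l\subset X$ is a quasi-line if its normal bundle is $\sO_{\PP^1}(1)^{\oplus n-1}$. Equivalently, $l$ is very free and has the smallest degree that this allows, $-K_X\cdot l=n+1$. These curves were studied in \cite{BBI00, IV03}, whose terminology we use.

\begin{defi}
The pair $(X,l)$ is called a smooth model, and a smooth Fano model if $X$ is Fano. We say that $X$ is minimal with respect to $l$ if $D\cdot l>0$ for every prime divisor $D\subset X$. The number of deformations of $l$ through two general points is denoted by $e(X,l)$.
\end{defi}

Bonavero and H\"oring \cite{BH07} showed that the study of fibrations between models reduces to the case of a fibration $\varphi:X\to\PP^1$ having $l$ as a section. Their main result in this situation is the following.

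\begin{theo}\label{theoBH} \cite[Thm.B]{BH07}
Let $(X,l)$ be a smooth Fano model of dimension $n\le 4$, and let $\varphi:X\to\PP^1$ be a fibration such that $l$ is a section. Then:
\begin{enumerate}
\item[(I)] the general fibre $F$ contains a quasi-line;
\item[(II)] if $e(X,l)=1$, then $X$ is not minimal with respect to $l$.
\end{enumerate}
\end{theo}

Their proof moves two points of $l$ into the same fibre. In the limit, these points are joined by a chain of rational curves in $F$ of degree at most $\dim F+1$. If $\dim F\le 3$, such a chain is irreducible \cite[Lemma 4.4]{BH07}. The second example below shows that this argument stops at $n=4$.

\begin{examples}\label{examplesstart}
\begin{enumerate}
\item Let $X$ be the blow-up of $\PP^n$ along a linear space of codimension two. A general line is a section of $X\to\PP^1$. The fibres are projective spaces, and the exceptional divisor does not meet the line.
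\item Let $F=\PP(\sO_{\PP^3}\oplus\sO_{\PP^3}(3))$. Two general points of this Fano fourfold are joined by two fibres of $F\to\PP^3$ and a line in the negative section. This chain has degree $2+2+1=5$. Yet every very free curve in $F$ has degree at least $7$.
\end{enumerate}
\end{examples}

The following question was left open in \cite{BH07}. As far as we know, the bound $n\le4$ has not been improved since.

\begin{question}\label{questionmain}
Do (I) and (II) hold in every dimension?
\end{question}

Our first result treats the dimension in which reducible chains begin to appear.

\medskip

\noindent{\bf Theorem A.} {\em Let $(X,l)$ be a smooth Fano model of dimension at most five, and let $\varphi:X\to\PP^1$ be a fibration such that $l$ is a section. Then {\rm (I)} and {\rm (II)} hold.}

\medskip

In view of example \ref{examplesstart}(2), the proof cannot take place inside one fibre. It uses the sections of $\varphi$ of degree one, which form complete families because $X$ is Fano.

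In arbitrary dimension, the argument of Bonavero and H\"oring extends as soon as $F$ has few non-free curves or no curves of small degree. Let $i_F$ be the pseudo-index of $F$, that is, the minimal anticanonical degree of a rational curve. Let $c_F\ge1$ be the codimension in $F$ of the union of the non-free rational curves of degree at most $n$, with $c_F=\infty$ if there are none.

\medskip

\noindent{\bf Theorem B.} {\em Let $(X,l)$ be a smooth Fano model of dimension $n\ge4$, and let $\varphi:X\to\PP^1$ be a fibration such that $l$ is a section. If the general fibre satisfies
\[
i_F+2\max(i_F,\,c_F+1)>n,
\]
then {\rm (I)} and {\rm (II)} hold.}

\medskip

The inequality is automatic for $n=4$. It also holds if $i_F>n/3$, or if $T_F$ is nef. Our last result shows that some hypothesis is needed: the answer to question \ref{questionmain} is negative for both statements.

\medskip

\noindent{\bf Theorem C.} {\em For every $n\ge 8$ there exist a smooth Fano model $(X,l)$ of dimension $n$ and a fibration $\varphi:X\to\PP^1$ such that $l$ is a section, $e(X,l)=1$, and the general fibre contains no quasi-line. For every $n\ge10$ one can moreover choose $X$ minimal with respect to $l$.}

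\medskip

The examples are explicit divisors in blow-ups of projective bundles. Negative sections of Fano projective bundles were used for a different purpose in \cite{BLLRST}, to produce Gromov--Witten invariants that are not enumerative. We do not decide (I) for $n=6,7$, nor (II) for $6\le n\le 9$.

\section{Notation and basic results}

We work over $\mathbb C$, and projective bundles are bundles of hyperplanes. The degree of a curve is its anticanonical degree. We use the following facts on rational curves of bounded degree in a projective manifold (see \cite[Ch.4]{Deb01} and \cite[II.3]{Ko96}).
\begin{itemize}
\item A curve through a general point is free, hence of degree at least $2$. A curve through two general points is very free.
\item A general deformation of a free curve avoids any given closed subset of codimension two. For a very free curve this remains true if we fix a point outside the subset.
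\item In dimension at least three, a general deformation of a very free curve is embedded.
\end{itemize}
Until the end of section \ref{sectionfive}, $(X,l)$ is a smooth Fano model of dimension $n\ge4$, and $\varphi:X\to\PP^1$ is a fibration having $l$ as a section. We set $h:=-K_X$. The letter $F$ denotes both a general fibre and its class.

\subsection{Limit curves}

Consider the deformations of $l$ with two marked points, and let $M$ be the normalisation of their closure in the space of stable maps to $X$. It is irreducible of dimension $2n$, and the evaluation map $M\to X\times X$ is surjective. The component of $X\times_{\PP^1}X$ that dominates $\PP^1$ is a divisor in $X\times X$. We fix a prime divisor $\Delta\subset M$ mapping onto it.

\begin{defi}
A limit curve is a stable map parametrised by a general point of $\Delta$.
\end{defi}

Thus a limit curve is a degeneration of $l$ whose marked points $x,y$ are general points of a general fibre $F$. Both $M$ and $\Delta$ are smooth at the corresponding point.

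\subsection{Four lemmas}

The first lemma is a consequence of Zariski's main theorem.

\begin{lemm}\label{lemmaBH} \cite[Lemma 2.3]{BH07}
Suppose that $e(X,l)=1$. Let $x\in X$ be a general point and $D$ a prime divisor not containing $x$. If $D$ is swept out by irreducible components of degenerations of $l$ passing through $x$, then $D\cdot l=0$.
\end{lemm}

\begin{lemm}\label{lemmasections}
Let $W$ be an irreducible component of the space of sections of $\varphi$ of degree one. Then $W$ is projective of dimension $n-2$, and the evaluation map $\pi:W\times\PP^1\to X$ is finite. In particular its image is a divisor.
\end{lemm}

\begin{proof}
A cycle of degree one is integral, and it is a section if it has intersection number one with $F$. So $W$ is projective, and $\dim W\ge n-2$ by Riemann--Roch. Let $B\subset W$ be a curve. The degree of $\pi^*h$ on $B\times\{t\}$ does not depend on $t$. If it were zero, all the sections parametrised by $B$ would coincide. Hence $\pi$ is finite. It is not surjective, since a curve of degree one is not free.
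\end{proof}

\begin{lemm}\label{lemmaruled}
Let $P\to Z$ be a $\PP^1$-bundle, and let $g:P\to\PP^1$ be a morphism of degree $k\ge1$ on the fibres. If $g$ has degree one on some rational curve in $P$, then $k=1$.
\end{lemm}

\begin{proof}
After base change to that curve, $P$ is a Hirzebruch surface. The class $g^*\sO(1)$ is nef, not big, and positive on the fibres. So $P\simeq\PP^1\times\PP^1$, and this class is $k$ times the other ruling.
\end{proof}

The last lemma is a version of the classical fact that equigeneric deformations of a plane curve are tangent to the conductor ideal, cf.\ \cite{DH88}. If $\sD\subset X$ is a prime divisor with normalisation $\nu:\widetilde\sD\to\sD$, its conductor is the effective divisor $\Sigma$ with
\[
K_{\widetilde\sD}+\Sigma=\nu^*(K_X+\sD).
\]

\begin{lemm}\label{lemmaconductor}
Let $g:S\to X$ be a morphism from a manifold, with $g(S)\not\subset\sD$. Let $E\subset S$ be a smooth prime divisor such that $g|_E$ lifts to $\tilde g:E\to\widetilde\sD$. Write $g^*\sD=\lambda E+R$, where $R$ does not contain $E$. If $\tilde g$ is smooth at $p$ and $\widetilde\sD$ is smooth at $\tilde g(p)$, then $R|_E\ge\tilde g^*\Sigma$ near $p$.
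\end{lemm}

\begin{proof}
Let $s$ and $\varepsilon$ be local equations of $\sD$ and $E$, so that $g^*s=\varepsilon^\lambda s'$. Write a local generator of $K_X$ as $\Omega=ds\wedge\omega$, where the rational form $\omega$ is regular at the generic point of $\sD$. By the definition of $\Sigma$, we have $\nu^*\omega=c^{-1}\,dw_1\wedge\dots\wedge dw_{n-1}$, where the $w_i$ are local coordinates on $\widetilde\sD$ and $c$ is an equation of $\Sigma$. Since $\tilde g$ is smooth at $p$, we can take $\varepsilon$ and extensions of the $\tilde g^*w_i$ as part of a system of coordinates on $S$. Now
\[
g^*\Omega=\varepsilon^{\lambda-1}(\lambda s'\,d\varepsilon+\varepsilon\,ds')\wedge g^*\omega ,
\]
and $g^*\omega$ is regular at the generic point of $E$. The coefficient of $d\varepsilon\wedge dw_1\wedge\dots\wedge dw_{n-1}$ in $g^*\Omega$ is therefore a regular function divisible by $\varepsilon^{\lambda-1}$. The quotient restricts on $E$ to $\lambda s'/\tilde g^*c$, which is thus regular.
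\end{proof}

\section{Chains in the general fibre}

Since $F\cdot l=1$, a limit curve has exactly one component $l_1$ that is not contained in a fibre, and $l_1$ is a section. Consider the path from $x$ to $y$ in the source of the limit curve. It does not use $l_1$, for otherwise $x$ and $y$ would lie in different fibres. Its non-contracted components therefore form a chain in $F$, which we call the limit chain. As $h\cdot l_1\ge1$, the limit chain has degree at most $n$.

\begin{prop}\label{propchain}
One of the following holds.
\begin{enumerate}
\item As a cycle, the limit curve is $l_1+l_2$, where $h\cdot l_1=1$ and $l_2$ is a very free curve of degree $n$ in $F$.
\item The limit chain has a non-free component. The part of the chain before the first such component and the part after the last one both have degree at least $\max(i_F,c_F+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $m=n-1$. Consider the chains of $j$ free curves in $F$ of total degree $b$, with a marked point at each end. They form a smooth space of dimension $m+b-j$, and each of the two evaluation maps to $F$ is smooth.

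If all the components of the limit chain are free, such a space dominates $F\times F$. Hence $m+j\le b\le m+1$, so $j=1$ and $b=n$. This is case (1).

Otherwise, the component through the general point $x$ is still free. So the chain starts with $j\ge1$ free curves, of total degree $b\ge i_F$, which join $x$ to a point of a non-free curve. The chains that end on the non-free locus form a space of dimension at most $m+b-j-c_F$, and this space dominates $F$. Thus $b\ge c_F+1$. The same argument applies to $y$.
\end{proof}

The next proof follows \cite[Section 4]{BH07}.

\begin{prop}\label{propgood}
In case {\rm (1)} of proposition \ref{propchain}, statements {\rm (I)} and {\rm (II)} hold.
\end{prop}

\begin{proof}
Since $\dim F\ge3$, a general deformation of $l_2$ in $F$ is embedded. It is very free of degree $\dim F+1$, so it is a quasi-line.

Fix the general point $x$ and let $y$ vary in $F$. By lemma \ref{lemmasections}, the sections of degree one sweep out a divisor, which does not contain $x$. The curves $l_2$ dominate $F$, so they are general among the deformations of $l_2$ with fixed point $x$. Hence the point $l_1\cap F$, which lies on $l_2$, cannot stay in a subset of codimension two of $F$. It follows that the curves $l_1$ sweep out a prime divisor $D$ with $x\notin D$. If $e(X,l)=1$, lemma \ref{lemmaBH} gives $D\cdot l=0$.
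\end{proof}

\begin{proof}[Proof of theorem B]
In case (2) of proposition \ref{propchain}, the limit chain has degree at least $i_F+2\max(i_F,c_F+1)$. This exceeds $n$, so we are in case (1).
\end{proof}

\section{Fibrations of fivefolds}\label{sectionfive}

Theorem A follows from theorem \ref{theoBH}, proposition \ref{propgood} and the next statement.

\begin{prop}
If $n=5$, case {\rm (2)} of proposition \ref{propchain} does not occur.
\end{prop}

\begin{proof}
Suppose that it does. By degree reasons, the limit curve is then the cycle
\[
l_1+C_1+C'+C_2,\qquad h\cdot l_1=h\cdot C'=1,\quad h\cdot C_1=h\cdot C_2=2 ,
\]
where $x\in C_1$, $y\in C_2$, and $C'$ is joined to $C_i$ at a point $z_i$. Let $W$ be a component of the space of sections that contains all the curves $l_1$, and let $\sW=\pi(W\times\PP^1)$ be the divisor of lemma \ref{lemmasections}.

\smallskip

{\em Step 1. The locus of the curves $C'$.}
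Let $\sD$ be the closure of the union of the curves $C'$. It is irreducible, and $\sD\neq X$ because $C'$ has degree one. On a free curve of degree two, $T_X$ splits as $\sO(2)\oplus\sO^{\oplus4}$. So only finitely many such curves pass through any given point, and $(z_1,z_2)$ determines $(x,y)$ up to two parameters. As $(x,y)$ varies in dimension $9$, the pair $(z_1,z_2)\in\sD\times_{\PP^1}\sD$ varies in dimension at least $7$. Hence $\sD$ is a divisor, and $z_1,z_2$ are general points of a component $D$ of $\sD\cap F$.

Two general points of the normalisation of $D$ are thus joined by a rational curve of minimal degree for the ample divisor $h$. We apply the theorem of Cho, Miyaoka and Shepherd-Barron for normal varieties (\cite{CMS02}, in the form of \cite[Thm.2.1]{HN13}). It shows that the normalisation is a map $\nu:\PP^3\to D$, that $\nu^*h=\sO(1)$, and that $C'$ lifts to a general line.

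Let $\widetilde\sD$ be the normalisation of $\sD$, and let $\widetilde\sD\to T$ be the Stein factorisation of $\widetilde\sD\to\PP^1$. A normal variety fibred over a smooth curve, with an ample Cartier divisor for which the general fibre is $(\PP^3,\sO(1))$, is a $\PP^3$-bundle \cite[Prop.3.5]{HN13}. So $\widetilde\sD\to T$ is a $\PP^3$-bundle. If $\Sigma$ is the conductor of $\sD$, adjunction gives
\begin{equation}\label{eqadj}
\sD\cdot C'=\Sigma\cdot C'-3 .
\end{equation}

\smallskip

{\em Step 2. Counting the intersections with $\sD$.}
The points $x$ and $y$ lie on no curve of degree one. By stability, the source of the limit curve therefore has at most one contracted component, which then joins $l_1$, $C'$ and some $C_i$. Apart from the nodes on the path from $x$ to $y$, the components $C_1,C',C_2$ carry at most one node. We call it $o$; it leads to $l_1$.

Each $C_i$ is a general member of its family, so it is transverse to $\sD$. For $p\in C_i$, set $m_p=1$ if $p$ maps to $\sD$, and $m_p=0$ otherwise. For $p\in C'$, let $m_p$ be the multiplicity of $\Sigma|_{C'}$ at $p$. Note that $\Sigma$ contains neither $z_1$ nor $z_2$. If there is no node $o$, we set $m_o=0$.

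We claim that if $p$ is not a node, a quasi-line close to the limit curve meets $\sD$ at least $m_p$ times near $p$, counted with multiplicity. This is clear for $p\in C_i$. For $p\in C'$, let $S$ be the universal curve over $M$, and let $E\subset S$ be the divisor swept out by $C'$. Since $\Delta$ dominates the space of lines in the fibres of $\widetilde\sD\to T$, the map $E\to\widetilde\sD$ is smooth at $p$. The divisor $R$ of lemma \ref{lemmaconductor} does not contain the general curve $C'$, so it meets $C'$ at $p$ with multiplicity at least $m_p$. The claim follows by conservation of number.

Summing over $p$, we obtain
\[
\sD\cdot l\ \ge\ (\sD\cdot C_1-1)+(\sD\cdot C_2-1)+\Sigma\cdot C'-m_o .
\]
Since $l\equiv l_1+C_1+C'+C_2$, formula \eqref{eqadj} turns this into $\sD\cdot l_1\ge1-m_o$. The node $o$ maps to a point of $\sW$, and if $\sW\ne\sD$, the general curves $C_i$ avoid $\sW\cap\sD$. Hence:
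\begin{equation}\label{eqkey}
\text{if $\sD$ is smooth along $C'\cap\sW$, then}\quad
\sD\cdot l_1\ge
\begin{cases}
1&\text{for }\sW\neq\sD,\\
0&\text{for }\sW=\sD.
\end{cases}
\end{equation}

Let $\delta$ be the degree of the conductor of $\nu:\PP^3\to D$, so that $\nu^*\sO_F(D)=\sO(\delta-3)$. For a one-dimensional Gorenstein local domain $A$ with normalisation $\widetilde A$ and conductor $\mathfrak c$, the length of $\widetilde A/\mathfrak c$ is twice the length of $\widetilde A/A$. Applying this at the codimension one points of $D$, we see that $\delta$ is even. We now exclude the three cases $\delta=0$, $\delta=2$ and $\delta\ge4$.

\smallskip

{\em Step 3. The case $\delta=0$.}
Here $D\simeq\PP^3$, with normal bundle $\sO(-3)$, and the same holds for any other component $D'$ of $\sD\cap F$. These components are disjoint. Indeed, $D$ would be negative on a curve in $D\cap D'$ because it lies in $D$, and positive because it lies in $D'$. So $\sD$ is smooth along $F$, and \eqref{eqkey} applies. Moreover $\sD$ pulls back to $\sO(-3)$ on every fibre of $\widetilde\sD\to T$. Thus $\sD$ is negative on every curve contained in a fibre of $\sD\to\PP^1$.

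Suppose that $\sW\ne\sD$. By \eqref{eqkey}, the divisor $\pi^*\sD\subset W\times\PP^1$ has a component that dominates $W$. Its fibres over $\PP^1$ have dimension at least two, so it is covered by curves $B\times\{t\}$. Since $\pi$ is finite, $\pi^*\sD$ is negative on such a curve. It is then negative on $B\times\{t'\}$ for every $t'$, so $\pi(B\times\PP^1)\subset\sD$. The curves $B$ cover $W$, and we get $\sW=\sD$, a contradiction.

So $\sW=\sD$. A general member $l'$ of $W$ lifts to $\widetilde\sD$, hence $T=\PP^1$. Every fibre of $\sD\to\PP^1$ then has $h$-degree one, and so is generically reduced. It follows that $\sD$ is smooth in codimension one, hence equal to the manifold $\widetilde\sD$. The curve $l'$ is free in $\sD$, so
\[
\sD\cdot l_1=K_\sD\cdot l'+h\cdot l'\le-2+1 .
\]
This contradicts \eqref{eqkey}.

\smallskip

{\em Step 4. The case $\delta=2$.}
The divisor $A=h+D$ on $F$ is nef, big, and numerically trivial on $D$. By the basepoint-free theorem, $A|_D$ is trivial. Setting $L=h|_D$, we get $\sO_D(D)\simeq L^{-1}$, $\omega_D\simeq L^{-2}$ and $L^3=1$. For $t\ge-1$ and $j>t$, the divisor
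\[
jA-tD-K_F=(t+1)h+(j-t)A
\]
is nef and big, so $\sO_F(jA-tD)$ has no higher cohomology. Restricting to $D$ gives $H^q(D,L^t)=0$ for $q>0$ and $t\ge-1$. By duality, $H^1(D,L^t)=H^2(D,L^t)=0$ for all $t$.

These conditions say that $(D,L)$ is a del Pezzo variety of degree one in the sense of Fujita, a notion that does not require normality. Such a threefold is a sextic hypersurface in the smooth locus of $\PP(1,1,1,2,3)$, with $L=\sO(1)$ \cite[(6.14)]{Fu90}. For a hypersurface in a manifold, $\mathcal Ext^1(\Omega_D,\sO_D)$ is the restriction of the normal bundle to the singular subscheme. Comparing the two embeddings of $D$, we find that $L^6$ and $L^{-1}$ are isomorphic on this subscheme. This is absurd, since $L$ is ample and $D$ is singular along a surface.

\smallskip

{\em Step 5. The case $\delta\ge4$: the structure of $X$.}
Now $D$ is nef, and the Hodge index theorem on $F$ gives
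\[
1=(h^3\cdot D)^2\ge(h|_F)^4\,(h^2\cdot D^2)=(h|_F)^4\,(\delta-3).
\]
So $(h|_F)^4=1$, equality holds, and $D\equiv h|_F$. A class $\alpha$ on $F$ with $\alpha\cdot C'=0$ is numerically trivial on $D$. It therefore satisfies $\alpha\cdot h^3=\alpha^2\cdot h^2=0$, so $\alpha\equiv0$. Hence $\Pic F=\ZZ h$. All the fibres of $\varphi$ have degree one, so they are irreducible and reduced, and $\Pic X=\ZZ h\oplus\ZZ F$.

Let $\psi:X\to Y$ be the second extremal contraction. Let $\gamma$ be a contracted rational curve of minimal degree, and set $k=F\cdot\gamma\ge1$. The fibres of $\psi$ are finite over $\PP^1$, so they have dimension at most one. By \cite{An85} and \cite[Thm.1.2]{Wi91}, $Y$ is smooth, and $\psi$ is either a conic bundle or the blow-up of a submanifold $Z$ of codimension two.

If $\psi$ is a $\PP^1$-bundle, then $k=1$ by lemma \ref{lemmaruled}. Then $h-2F$ is nef, which is impossible since it is negative on $l_1$. So $h\cdot\gamma=1$, and $kh-F=\psi^*H$ for some divisor $H$ on $Y$. If $\psi$ is a conic bundle, then $F\to Y$ has degree $2k$, so
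\[
k^4=(\psi^*H)^4\cdot F=2k\,H^4,\qquad 0=(\psi^*H)^5=k^4(kh^5-5).
\]
The integer $k$ would be even and would divide $5$.

Thus $\psi$ is a blow-up. Write its exceptional divisor as $G\equiv ah-bF$, with $a\ge0$. The relations $G\cdot\gamma=-1$ and $G\cdot(\psi^*H)^4=0$ read $bk=a+1$ and $a(kh^5-4)=bk$. Hence $a(kh^5-5)=1$, so $a=1$ and $bk=2$.

If $k=2$, then $G\equiv h-F$ has degree zero on $l_1$, and $\pi^*G$ is ample on $W\times\{t\}$. So $G$ meets a member of $W$, and therefore contains it. This contradicts lemma \ref{lemmaruled}. Hence $k=1$ and $\psi^*H\cdot l_1=0$. The curves $l_1$ are fibres of $G\to Z$, and
\[
\sW=G\simeq Z\times\PP^1 .
\]
Finally, $Z\simeq G\cap F$ is a smooth anticanonical divisor of $F$, so it is not uniruled. In particular $\sW\neq\sD$.

\smallskip

{\em Step 6. The case $\delta\ge4$: conclusion.}
Let us show that $\sD\cap F=D$. Suppose that there is another component $D'$, with normalisation $\nu':\PP^3\to D'$. Since $D\cdot D'\cdot h^2=1$ on $F$, the divisors $D$ and $D'$ are smooth and transverse at the generic point of $D\cap D'$. Let $B$ be a general line in the plane $\nu'^{-1}(D)$. The map $B\to D$ lifts to the normalisation of $D$. The wedge product with $\bigwedge^3d\nu$ defines a map $\nu^*T_F\to\sO_{\PP^3}(-3)$, whose kernel is $T_D$ over the smooth locus of $D$. Composing it with $d\nu'$ along $B$, we obtain a non-zero map $T_{\PP^3}|_B\to\sO_B(-3)$. This is impossible.

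Similarly $G\cdot D\cdot h^2=1$, so $\nu^*G$ is a plane and $D$ is smooth at the generic point of $G\cap D$. As $C'$ is a general line, $\sD$ is smooth along $C'\cap\sW$, and \eqref{eqkey} gives $\sD\cdot l_1\ge1$. So some component of $\sD\cap G\subset Z\times\PP^1$ dominates $Z$. If it also dominates $\PP^1$, its general fibre is the image of a plane. Otherwise it is some $Z\times\{t\}$, and is the image of a fibre of $\widetilde\sD\to T$. In both cases $Z$ is uniruled, which is the final contradiction.
\end{proof}

\section{New examples}

This section proves theorem C. We give two series of examples, indexed by $k\in\{2,3\}$.

\subsection{The construction}

Fix $N\ge k+3$, and consider on $\PP^N$ the vector bundle
\[
V=\sO(3)\oplus\sO(2)\quad\text{if }k=2,\qquad\qquad V=\sO(2)^{\oplus3}\quad\text{if }k=3 .
\]
It has rank $k$ and degree $k+3$. Let $Y=\PP(V\oplus\sO^{\oplus2})$, with tautological class $\xi$, and let $H$ be the pull-back of the hyperplane class. The class $\xi$ is globally generated, $\xi+H$ is ample, and
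\[
-K_Y=(N-k-2)H+(k+2)\xi .
\]
Let $z_0,\dots,z_N$ be coordinates on $\PP^N$. The summands $\sO(a_i)$ of $V$ give sections $v_i\in H^0(Y,\xi-a_iH)$, and the trivial summands give $w_0,w_1\in H^0(Y,\xi)$. Set
\[
Y_0=\{w_0=w_1=0\}=\PP(V),\qquad \Lambda=\{v_1=\dots=v_k=0\}.
\]
Then $Y\setminus\Lambda$ is the total space of $\xi^{\oplus2}$ over $Y_0$. We define $\Gamma\subset Y_0$ as follows.
\begin{itemize}
\item If $k=2$, then $\Gamma=\{v_2=0\}$. Here $Y_0$ is the blow-up of $\PP^{N+1}$ in a point, with exceptional divisor $\{v_1=0\}$, and $\Gamma$ is a hyperplane not containing that point.
\item If $k=3$, then $\Gamma=\{z'\wedge v=0\}$, where $z'=(z_1,z_2,z_3)$ and $v=(v_1,v_2,v_3)$. Here $Y_0=\PP^N\times\PP^2$, and $\Gamma$ is the graph of a linear projection.
\end{itemize}
In both cases $\Gamma$ is smooth and irreducible, of codimension $k+1$ in $Y$. Its ideal is generated by sections of $\xi$. Let $\widetilde Y\to Y$ be the blow-up of $\Gamma$, with exceptional divisor $Q$. Then $\eta:=\xi-Q$ is globally generated.

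Let $X\subset\PP^1\times\widetilde Y$ be a general member of $|F+\xi|$, where $F$ is the class of a fibre over $\PP^1$. Let $\varphi:X\to\PP^1$ be the projection. After a linear change of $(w_0,w_1)$, the equation of $X$ is
\begin{equation}\label{eqX}
t_0(w_0+p_0)+t_1(w_1+p_1)=0,
\end{equation}
where $p_0,p_1\in H^0(Y_0,\xi)$ are general. By Bertini's theorem, $X$ is a manifold of dimension $n=N+k+1$. By adjunction,
\begin{equation}\label{eqK}
-K_X=F+(N-k-2)H+\xi+k\eta .
\end{equation}
The class $F+H+\xi$ is ample on $\PP^1\times Y$, while $\eta$ is nef and ample over $Y$. As $N\ge k+3$, the manifold $X$ is Fano. We obtain every dimension $n\ge8$ for $k=2$, and every dimension $n\ge10$ for $k=3$.

Let $s=(p_1:-p_0):\Gamma\dashrightarrow\PP^1$, a non-constant map. The divisor $Q\cap X$ is a projective bundle over the graph of $s$, so it is irreducible.

\subsection{The quasi-lines of $X$}

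Set $Y_0^\circ=Y_0\setminus(\Gamma\cup\{v_1=0\})$ if $k=2$, and $Y_0^\circ=Y_0\setminus\Gamma$ if $k=3$.

\begin{lemm}\label{lemmabase}
Let $a\in Y_0^\circ$, and let $b\in Y_0$ be general. There is exactly one irreducible curve $\bar l\subset Y_0$ that passes through $a$ and $b$, meets $\Gamma$, and satisfies $H\cdot\bar l=1$ and $\xi\cdot\bar l=3$. It is a smooth rational curve, and the scheme $\bar l\cap\Gamma$ is a reduced point $P\ne a,b$. As $b$ varies, $P$ is a general point of $\Gamma$.
\end{lemm}

\begin{proof}
For $k=2$, the curves with these degrees are the lines of $\PP^{N+1}$ that avoid the blown-up point, and the statement is clear.

For $k=3$, they are the curves of bidegree $(1,1)$ in $\PP^N\times\PP^2$. Those through $a$ and $b$ lie on the quadric $\ell\times\ell'$, where $\ell\subset\PP^N$ and $\ell'\subset\PP^2$ are the lines joining the projections of $a$ and $b$. Since $a\notin\Gamma$, the points $z'(a)$ and $v(a)$ of $\PP^2$ are defined and distinct. The lines $z'(\ell)$ and $\ell'$ are general lines through these two points. So the quadric meets $\Gamma$ in a single reduced point $P$, which is general in $\Gamma$. No two of $a,b,P$ lie on a common ruling. Hence exactly one curve of bidegree $(1,1)$ contains all three, and it is smooth.
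\end{proof}

\begin{prop}\label{propquasiline}
The fibration $\varphi$ has a section $l$ that is a quasi-line, with $e(X,l)=1$. If $k=3$, then $X$ is minimal with respect to $l$.
\end{prop}

\begin{proof}
Let $X^\circ\subset X$ be the open set of points that lie outside $\Lambda$ and project to $Y_0^\circ$. Take any $x\in X^\circ$ and a general $y\in X$, with images $a,b\in Y_0$. We claim that exactly one section $l_{x,y}$ of $\varphi$ passes through $x$ and $y$, is disjoint from $\Lambda$, and has degrees $1,3,1$ with respect to $H,\xi,Q$.

Such a section projects isomorphically onto the curve $\bar l$ of lemma \ref{lemmabase}. So it is given by an isomorphism $t=(t_0:t_1):\bar l\to\PP^1$ and two sections $w_0,w_1$ of $\xi|_{\bar l}\simeq\sO(3)$. These sections must vanish at $P$, satisfy \eqref{eqX}, and take prescribed values at $a$ and $b$. Conversely, such data define a section with the required degrees, because $\bar l\cap\Gamma$ is a reduced point.

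Evaluating \eqref{eqX} at $P$ gives $t(P)=s(P)$. We also need $t(a)=\varphi(x)$ and $t(b)=\varphi(y)$. These three values are distinct, so they determine $t$. Let $q$ be an equation of $P$ in $\bar l$, and write $w_i=qg_i$ with $g_i\in H^0(\bar l,\sO(2))$. Equation \eqref{eqX} becomes
\[
t_0g_0+t_1g_1=-(t_0p_0+t_1p_1)/q\ \in H^0(\bar l,\sO(3)).
\]
Its solutions form an affine space under $(t_1,-t_0)\cdot H^0(\bar l,\sO(1))$. Exactly one of them takes the prescribed values at $a$ and $b$, which proves the claim.

The sections $l_{x,y}$ form an irreducible family that joins two general points, so a general member $l$ is very free. By \eqref{eqK},
\[
-K_X\cdot l=1+(N-k-2)+3+2k=n+1 .
\]
Thus $l$ is a quasi-line. The locus $\Lambda$ cuts out a subset of codimension $k\ge2$ in $X$, so a general deformation of $l$ avoids it. The uniqueness in the claim now gives $e(X,l)=1$.

Let $k=3$. Then $\Gamma$ has codimension two in $Y_0$, so $Q\cap X$ is the only divisor in $X\setminus X^\circ$. It has degree one on $l$. Any other prime divisor $D$ contains a point $x\in X^\circ$. For general $y$, the curve $l_{x,y}$ meets $D$ and is not contained in it. Hence $D\cdot l>0$.
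\end{proof}

\subsection{The general fibre}

The next proposition completes the proof of theorem C.

\begin{prop}
The general fibre $F$ of $\varphi$ contains no quasi-line.
\end{prop}

\begin{proof}
By \eqref{eqX}, $F$ is birational to an affine line bundle over $Y_0$. Suppose that $C\subset F$ is a quasi-line, general in its family. Then $-K_F\cdot C=n$ and $d:=H\cdot C\ge1$. We claim that
\[
\xi\cdot C\ge2d+1,\qquad \eta\cdot C\ge d+1 .
\]
If $k=2$, the sections $v_1$ and $v_2$ define effective divisors on $F$ of classes $\xi-3H$ and $\eta-2H$. These are non-negative on $C$, which gives the claim. If $k=3$, the components of $v$ and of $z'\wedge v$ define linear systems on $F$ of positive dimension, of classes $\xi-2H$ and $\eta-H$. A very free curve has positive degree on a divisor that moves, which again gives the claim.

By \eqref{eqK} we obtain
\[
N+k+1=(N-k-2)d+\xi\cdot C+k\,\eta\cdot C\ \ge\ Nd+k+1 .
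\]
So $d=1$, equality holds, and $\eta\cdot C=2$.

Let $F$ be the fibre over $(t_0:t_1)$. The derivation
\[
\partial=t_1\frac{\partial}{\partial w_0}-t_0\frac{\partial}{\partial w_1}
\]
defines a non-zero map $\sO_Y(\xi)\to T_{Y/\PP^N}$. A vector field that vanishes along $\Gamma$ lifts to the blow-up, so $\partial$ induces a map $\sO(\eta)\to T_{\widetilde Y}$. It kills the equation \eqref{eqX}, hence restricts to a map $\sO_F(\eta)\to T_F$, which is non-zero at a general point. On $C$ we get a non-zero map $\sO(2)\to T_F|_C$ whose image is vertical over $\PP^N$.

But $T_F|_C\simeq\sO(2)\oplus\sO(1)^{\oplus n-2}$, so every such map is a multiple of the inclusion of $T_C$. This inclusion is not vertical, since $d=1$. We have reached a contradiction.
\end{proof}

{\bf The remaining dimensions.} Call an integer $n$ exceptional for a statement if the statement fails for some smooth Fano model of dimension $n$. By theorems A and C, the smallest exceptional dimension is $6$, $7$ or $8$ for (I), and lies between $6$ and $10$ for (II). We do not know the exact values.

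\end{document}
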